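\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\U{{\mathrm{U}}}
\newcommand\SU{{\mathrm{SU}}}
\newcommand\SO{{\mathrm{SO}}}
\newcommand\Sp{{\mathrm{Sp}}}
\newcommand\Spin{{\mathrm{Spin}}}
\newcommand\GG{{\mathrm{G}_2}}
\newcommand\EE{{\mathcal E}}
\newcommand\re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}[section]

\title{Optimal Kato constants on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the refined Kato inequality
$|d|\phi||\le k|\nabla\phi|$ for every natural first order system on an
irreducible bundle over a K\"ahler manifold. This solves for $\U(n)$ the
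problem that Branson and Calderbank, Gauduchon and Herzlich solved for the
orthogonal group. The number $k^2$ is the top eigenvalue of an operator that
commutes with $\U(n-1)$. If the bundle has highest weight $\lambda$, then $k^2$
is the maximum of an explicit rational expression over the weights $\mu$ with
$\mu_j\in\{\lambda_j,\lambda_{j+1}\}$. The same formula gives all inequalities
in which the components of $\nabla\phi$ carry different weights. We evaluate
the maximum for the minimal elliptic systems and for closed and coclosed forms
of type $(p,q)$. For these forms it improves the constant of Cibotaru and Zhu
whenever $0<p,q<n$. The last section treats the bundles of instanton and
curvature tensors for the holonomy groups $\Sp(n)$, $\Sp(n)\Sp(1)$, $\GG$ and
$\Spin(7)$.
\end{abstract}

\maketitle

\section{Refined Kato inequalities}

\noindent Let $T=\RR^N$ and let $K\subset\SO(N)$ be a compact connected group
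that is transitive on the unit sphere of $T$. Let $X$ be a manifold with a
$K$-structure and a compatible connection $\nabla$, so that $T$ models the
cotangent spaces of $X$. The main example is a Riemannian manifold with
holonomy contained in $K$. An irreducible unitary representation $(\pi,V)$ of
$K$ defines a Hermitian vector bundle on $X$. We allow this bundle to be
tensored with any auxiliary Hermitian bundle carrying a unitary connection.

We write the isotypic decomposition of $T_\CC\otimes V$ as
$$T_\CC\otimes V=\bigoplus_{\epsilon\in\EE}W_\epsilon,$$
and we denote by $\Pi_\epsilon$ the orthogonal projection onto $W_\epsilon$.
The operators $D_\epsilon=\Pi_\epsilon\nabla$ are the {\em gradients} of Stein
and Weiss \cite{SW}. Given $J\subset\EE$, a local section $\phi$ will be called
a {\em $J$-section} if
\begin{equation}\label{system}
D_\epsilon\phi=0\qquad\text{for all }\epsilon\notin J.
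\end{equation}
When the $W_\epsilon$ are irreducible, every system $\sigma(\nabla\phi)=0$ with
$\sigma$ complex linear and $K$-equivariant has this form.

Away from its zeros, any section satisfies Kato's inequality
$|d|\phi||\le|\nabla\phi|$. For $J$-sections the constant $1$ can often be
lowered.

\begin{defn}
Let $c=(c_\epsilon)_{\epsilon\in J}$ be positive numbers. We denote by
$\kappa(J,c)$ the least $\kappa\ge0$ such that
\begin{equation}\label{kato}
\big|d|\phi|\big|^2\le\kappa\sum_{\epsilon\in J}c_\epsilon|D_\epsilon\phi|^2
\end{equation}
wherever $\phi\ne0$, for all $X$, all auxiliary bundles and all $J$-sections
$\phi$. If every $c_\epsilon$ equals $1$ the sum is $|\nabla\phi|^2$, and
$k_J=\kappa(J,1)^{1/2}$ is the {\em optimal Kato constant} of \eqref{system}.
\end{defn}

Combined with a Bochner formula, these constants determine which powers of
$|\phi|$ satisfy an elliptic inequality. In this way they enter vanishing
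theorems and decay estimates, see \cite{SW}, \cite{BKN} and \cite{CGH}.

For $\SO(N)$ and its spin cover the numbers $k_J$ were found by Branson
\cite{B} and by Calderbank, Gauduchon and Herzlich \cite{CGH}. A smaller
holonomy group has more gradients and admits better constants, which those
results do not give. Pilca \cite{P} discusses the extension of the method of
\cite{CGH} to other structure groups. On K\"ahler manifolds the Bochner
identities for all gradients are due to Homma \cite{H}. To our knowledge, Kato
constants have been obtained there only for particular equations, such as the
Bianchi identity of a K\"ahler--Einstein metric \cite{BKN} and the equations of
harmonic forms \cite{CZ}.

Our purpose is to compute $\kappa(J,c)$ for $K=\U(n)$, $n\ge2$, and for all
$V$, $J$ and $c$. We keep this group until Section \ref{others}, where we
obtain partial results for the other special holonomy groups.

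\smallskip
Let $E=\CC^n$, with standard basis $e_1,\dots,e_n$, be the model of the forms
of type $(1,0)$. Then $T_\CC=E\oplus\overline E$. We have $V=V_\lambda$ for a
sequence of integers $\lambda_1\ge\cdots\ge\lambda_n$, its highest weight. An
index $r$ with $\lambda_r>\lambda_{r+1}$ will be called a {\em step} of
$\lambda$.

We use two classical facts, see \cite{GW}. The first is Pieri's rule
\begin{equation}\label{pieri}
E\otimes V_\lambda=\bigoplus_i V_{\lambda+\varepsilon_i},\qquad
\overline E\otimes V_\lambda=\bigoplus_i V_{\lambda-\varepsilon_i}.
\end{equation}
Here $\varepsilon_i$ is the $i$th coordinate vector, and a summand is zero
unless its parameter is nonincreasing. We label these summands by $+i$ and
$-i$, so that
$$\EE=\{+1,-n\}\cup\{-r,\,+(r+1):\ r\text{ a step of }\lambda\}.$$
For the labels not in $\EE$ we put $\Pi_{\pm i}=0$. The second fact is the
branching rule for the stabilizer $\U(n-1)$ of $e_n$,
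\begin{equation}\label{branching}
V_\lambda=\bigoplus_{\mu\prec\lambda}V_\mu ,
\end{equation}
where $\mu\prec\lambda$ means that $\mu=(\mu_1,\dots,\mu_{n-1})$ is a sequence
of integers with $\lambda_j\ge\mu_j\ge\lambda_{j+1}$ for all $j$. Throughout the
paper we put
$$l_i=\lambda_i-i,\qquad m_j=\mu_j-j.$$
In these variables $\mu\prec\lambda$ reads
\begin{equation}\label{box}
l_{j+1}+1\le m_j\le l_j,\qquad 1\le j\le n-1.
\end{equation}

\section{The operators $A_i$ and $B_i$}

\subsection{Reduction to one covector}\mbox{}\\
This subsection applies to every $K$. We fix a unit vector $\xi\in T$ and
define nonnegative operators $S_\epsilon$ on $V$ by
$$\langle S_\epsilon v,v\rangle=|\Pi_\epsilon(\xi\otimes v)|^2.$$
Their sum is the identity. For $c=1$, the Cauchy--Schwarz argument below is the
one used in \cite{B} and \cite{CGH}.

\begin{prop}\label{reduction}
The number $\kappa(J,c)$ is the largest eigenvalue of
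$$S=\sum_{\epsilon\in J}c_\epsilon^{-1}S_\epsilon.$$
If $J\ne\emptyset$, there is a nonconstant affine $J$-section on flat space,
with no auxiliary bundle, for which \eqref{kato} is an equality at the origin.
\end{prop}

\begin{proof}
We may assume that $J\neq\emptyset$. Let $s$ be the largest eigenvalue of $S$.
It is positive, because the $K$-translates of $\xi\otimes V$ span
$T_\CC\otimes V$. An auxiliary bundle replaces $S$ by $S\otimes1$, which has
the same eigenvalues.

Let $\phi$ be a $J$-section and take a point where $\phi\ne0$ and
$d|\phi|\ne0$. By transitivity there is a $K$-frame in which $d|\phi|$ is a
positive multiple of $\xi$. With $v=\phi/|\phi|$ we get
\begin{align*}
\big|d|\phi|\big|&=\re\langle\nabla\phi,\xi\otimes v\rangle
=\sum_{\epsilon\in J}\re\langle D_\epsilon\phi,\Pi_\epsilon(\xi\otimes v)\rangle\\
&\le\Big(\sum_{\epsilon\in J}c_\epsilon|D_\epsilon\phi|^2\Big)^{1/2}
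\langle Sv,v\rangle^{1/2}.
\end{align*}
Hence $\kappa(J,c)\le s$.

Conversely, let $v\in V$ be a unit vector with $Sv=sv$ and put
$$w=\sum_{\epsilon\in J}c_\epsilon^{-1}\Pi_\epsilon(\xi\otimes v).$$
The affine function $\phi:\RR^N\to V$ with $\phi(0)=v$ and $\nabla\phi=w$ is a
$J$-section. At the origin the derivative of $|\phi|$ in the direction $\xi$ is
$\re\langle w,\xi\otimes v\rangle=s$, and
$\sum c_\epsilon|D_\epsilon\phi|^2=s$. Thus $s^2\le\kappa(J,c)\,s$, and both
assertions follow.
\end{proof}

\subsection{Reduction to the $\U(n-1)$-types}\mbox{}\\
For $K=\U(n)$ we choose $\xi=(e_n+\overline e_n)/\sqrt2$. Then
$S_{+i}=\frac12A_i$ and $S_{-i}=\frac12B_i$, where
$$\langle A_iv,v\rangle=|\Pi_{+i}(e_n\otimes v)|^2,\qquad
\langle B_iv,v\rangle=|\Pi_{-i}(\overline e_n\otimes v)|^2.$$
These operators commute with $\U(n-1)$, and \eqref{branching} has no
multiplicities. Therefore $A_i$ and $B_i$ act on $V_\mu$ by scalars, which we
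call $a_i(\mu)$ and $b_i(\mu)$. They satisfy
\begin{equation}\label{sum}
\sum_{i=1}^na_i(\mu)=\sum_{i=1}^nb_i(\mu)=1.
\end{equation}

\section{The eigenvalues of $A_i$ and $B_i$}

\noindent The scalars $a_i(\mu)$ and $b_i(\mu)$ are squares of Clebsch--Gordan
coefficients, and their values are classical \cite{BL}, \cite{G}. They are also
the coefficients of the multiplication formulas for spherical functions on
complex projective space, recorded by Pacharoni and Tirao in
\cite[Section 6.1]{PT}. We include a short proof, which fixes the conventions.
Like the method of characteristic identities in \cite{G}, it uses the spectral
projections of a split Casimir operator.

\begin{prop}\label{eigenvalues}
For all $\mu\prec\lambda$ and $1\le i\le n$,
\begin{equation}\label{ab}
a_i(\mu)=\frac{\prod_{j=1}^{n-1}(l_i+1-m_j)}{\prod_{j\ne i}(l_i-l_j)},\qquad
b_i(\mu)=\frac{\prod_{j=1}^{n-1}(l_i-m_j)}{\prod_{j\ne i}(l_i-l_j)}.
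\end{equation}
\end{prop}

\begin{proof}
Let $E_{rs}$ be the matrix units. On $E\otimes V$ we consider
$$\Omega=\sum_{r,s=1}^nE_{rs}\otimes\pi(E_{sr}).$$
The Casimir element $\sum E_{rs}E_{sr}$ acts on $V_\lambda$ by
$\sum_i\lambda_i(\lambda_i+n+1-2i)$, and $2\Omega$ is its action on $E\otimes V$
minus its actions on the two factors. It follows that
$\Omega=\sum_i(l_i+1)\Pi_{+i}$. Hence, for $v\in V_\mu$,
\begin{equation}\label{resolvent}
\big\langle(u-\Omega)^{-1}(e_n\otimes v),e_n\otimes v\big\rangle
=|v|^2\sum_{i=1}^n\frac{a_i(\mu)}{u-l_i-1}
=\frac{|v|^2\,Q(u)}{\prod_i(u-l_i-1)}.
\end{equation}
By \eqref{sum}, $Q$ is a monic polynomial of degree $n-1$. We claim that
$Q(m_j)=0$ for every $j$.

Suppose first that $\mu_j=\lambda_{j+1}$, that is, $m_j=l_{j+1}+1$. By the
branching rule $V_\mu$ does not occur in $V_{\lambda+\varepsilon_{j+1}}$. So
$a_{j+1}(\mu)=0$, which gives $Q(m_j)=0$.

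Suppose now that $\mu_j>\lambda_{j+1}$. Then $\mu-\varepsilon_j\prec\lambda$.
Moreover $l_{j+1}+1<m_j<l_j+1$, so $m_j$ is not an eigenvalue of $\Omega$. Let
$E'=\CC^{n-1}$, and let $\Omega'$ be the operator on $E'\otimes V$ defined like
$\Omega$ with $r,s\le n-1$. By Pieri's rule for $\U(n-1)$, the space
$E'\otimes V_{\mu-\varepsilon_j}$ contains a copy of $V_\mu$. The Casimir
computation above shows that $\Omega'$ acts on this copy by $m_j$. Take a vector
$w\ne0$ in it. Since $\Omega w-\Omega'w\in e_n\otimes V$ and $\Omega$ commutes
with $\U(n-1)$, we have
$$(m_j-\Omega)w=e_n\otimes v\qquad\text{with }0\ne v\in V_\mu.$$
For this $v$ and $u=m_j$, the left side of \eqref{resolvent} is
$\langle w,e_n\otimes v\rangle=0$. This proves the claim.

The $m_j$ are distinct, so $Q(u)=\prod_j(u-m_j)$. Taking residues in
\eqref{resolvent} gives the formula for $a_i(\mu)$.

Finally, complex conjugation changes $\lambda$ into
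$(-\lambda_n,\dots,-\lambda_1)$, acts in the same way on $\mu$, and carries
$B_i$ to $A_{n+1-i}$. It replaces $l_i$ by $-l_i-n-1$ and $m_j$ by $-m_j-n$.
This turns the first formula into the second.
\end{proof}

It is convenient to distribute the denominators in \eqref{ab} as follows:
\begin{equation}\label{factors}
\begin{split}
a_i(\mu)&=\prod_{j<i}\frac{m_j-l_i-1}{l_j-l_i}\,
\prod_{j=i}^{n-1}\frac{l_i+1-m_j}{l_i-l_{j+1}},\\
b_i(\mu)&=\prod_{j<i}\frac{m_j-l_i}{l_j-l_i}\,
\prod_{j=i}^{n-1}\frac{l_i-m_j}{l_i-l_{j+1}}.
\end{split}
\end{equation}
By \eqref{box} every factor lies in $[0,1]$, and we can read off the zeros.

\begin{cor}\label{zeros}
The numbers $a_1(\mu)$ and $b_n(\mu)$ are positive. For $1\le r\le n-1$ we have
$a_{r+1}(\mu)=0$ if and only if $\mu_r=\lambda_{r+1}$, and $b_r(\mu)=0$ if and
only if $\mu_r=\lambda_r$.
\end{cor}

\section{The optimal constants}

\subsection{The general formula}\mbox{}\\
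We say that $\mu$ is a {\em vertex} if $\mu_j\in\{\lambda_j,\lambda_{j+1}\}$ for
all $j$. Every vertex satisfies $\mu\prec\lambda$, and there are $2^d$ vertices
if $\lambda$ has $d$ steps. A maximum over vertices also occurs in the
Riemannian formulas of \cite{B} and \cite{CGH}.

\begin{thm}\label{main}
For every highest weight $\lambda$ of $\U(n)$, every $J\subset\EE$ and all
positive weights $c$,
$$\kappa(J,c)=\frac12\max_{\mu\text{ a vertex}}
\bigg(\sum_{+i\in J}\frac{a_i(\mu)}{c_{+i}}
+\sum_{-i\in J}\frac{b_i(\mu)}{c_{-i}}\bigg),$$
with $a_i$ and $b_i$ given by \eqref{ab}. In particular $k_J^2$ is rational, and
\begin{equation}\label{complement}
k_J^2=1-\frac12\min_{\mu\text{ a vertex}}
\bigg(\sum_{+i\notin J}a_i(\mu)+\sum_{-i\notin J}b_i(\mu)\bigg).
\end{equation}
These constants are attained on flat $\CC^n$.
\end{thm}

\begin{proof}
The operator $S$ of Proposition \ref{reduction} acts on $V_\mu$ by one half of
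the first expression in parentheses. So $\kappa(J,c)$ is the maximum of these
scalars over all $\mu\prec\lambda$. By \eqref{ab} the expression is affine in
each $m_j$ separately, and the range \eqref{box} is a box. Hence we can move the
$m_j$, one at a time, to endpoints of their intervals without decreasing it.
Formula \eqref{complement} now follows from \eqref{sum}.
\end{proof}

\begin{remark}
The theorem applies to any unitary connection on an almost Hermitian manifold.
It also covers spinors, since locally they are forms of type $(r,0)$ with values
in a line bundle. For $n\ge3$ the summands of \eqref{pieri} remain irreducible
and inequivalent under $\SU(n)$, so the same constants are optimal for
Calabi--Yau manifolds. If $V$ is real and $(J,c)$ is invariant under
conjugation, then $S$ is a real operator and the constant is attained by a real
section.
\end{remark}

\subsection{The minimal elliptic systems}\mbox{}\\
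The system \eqref{system} has injective symbol exactly when
$\sum_{\epsilon\notin J}S_\epsilon$ is positive definite, that is, when $k_J<1$.
By Corollary \ref{zeros} this happens if and only if $\EE\setminus J$ contains
one of the sets
$$\{+1\},\qquad\{-n\},\qquad\{-r,+(r+1)\}\quad\text{with $r$ a step}.$$
Indeed, if it contains none of them, each $\mu_r$ can be chosen independently so
that the sum in \eqref{complement} vanishes.

To write the constants of these minimal systems we put
$$\alpha_j=\frac{l_1-l_j+1}{l_1-l_{j+1}},\qquad
\beta_j=\frac{l_{j+1}-l_n+1}{l_j-l_n},\qquad 1\le j\le n-1.$$
Both numbers equal $1$ if $j$ is not a step. If $\mu$ is the vertex with
$\mu_j=\lambda_j$ for $j\in Y$ and $\mu_j=\lambda_{j+1}$ for $j\notin Y$, then
\eqref{factors} gives
\begin{equation}\label{ends}
a_1(\mu)=\prod_{j\in Y}\alpha_j,\qquad b_n(\mu)=\prod_{j\notin Y}\beta_j.
\end{equation}

\begin{prop}\label{minimal}
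For the equations $D_{+1}\phi=0$ and $D_{-n}\phi=0$ the squares of the optimal
Kato constants are, respectively,
$$1-\frac12\prod_{j=1}^{n-1}\alpha_j\qquad\text{and}\qquad
1-\frac12\prod_{j=1}^{n-1}\beta_j.$$
If $r$ is a step, the system $D_{-r}\phi=0$, $D_{+(r+1)}\phi=0$ has
$$k_J^2=1-\frac{\lambda_r-\lambda_{r+1}}2\,\min\{P_r,Q_r\},$$
where
$$P_r=\frac1{l_1-l_{r+1}}\prod_{j=r+1}^{n-1}
\frac{l_{r+1}-l_j+1}{l_{r+1}-l_{j+1}},\qquad
Q_r=\frac1{l_r-l_n}\prod_{j=1}^{r-1}\frac{l_{j+1}-l_r+1}{l_j-l_r}.$$
\end{prop}

\begin{proof}
The first two formulas follow from \eqref{complement} and \eqref{ends}. For the
third we must minimize $b_r+a_{r+1}$ over the vertices.

If $m_r=l_r$, then $b_r=0$. The factors of $a_{r+1}$ in \eqref{factors} are
smallest when $m_j=l_{j+1}+1$ for $j<r$ and $m_j=l_j$ for $j>r$. The product of
the factors with $j\le r$ then telescopes to
$(\lambda_r-\lambda_{r+1})/(l_1-l_{r+1})$. So the minimum in this case is
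$(\lambda_r-\lambda_{r+1})P_r$.

If $m_r=l_{r+1}+1$, then $a_{r+1}=0$, and the same choice of the other $m_j$
minimizes $b_r$. Now the factors with $j\ge r$ telescope to
$(\lambda_r-\lambda_{r+1})/(l_r-l_n)$, and the minimum is
$(\lambda_r-\lambda_{r+1})Q_r$.
\end{proof}

\subsection{The Cauchy--Riemann systems}\mbox{}\\
The generalized Cauchy--Riemann equations of \cite{SW} require $\nabla\phi$ to
lie in the summand of largest highest weight. For $\U(n)$ there is one such
summand in $E\otimes V$ and one in $\overline E\otimes V$, so the corresponding
choice is $J=\{+1,-n\}$. The two terms in \eqref{ends} compete with each other,
but at most $n$ vertices need to be compared.

\begin{thm}\label{CR}
If $J=\{+1,-n\}$, then
$$k_J^2=\frac12\max_{1\le t\le n}
\bigg(\prod_{j=t}^{n-1}\alpha_j+\prod_{j=1}^{t-1}\beta_j\bigg).$$
\end{thm}

\begin{proof}
Let $I_j=[l_{j+1}+1,l_j]$ and put
$$x_j=-\log\alpha_j=\int_{I_j}\frac{du}{l_1+1-u},\qquad
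y_j=-\log\beta_j=\int_{I_j}\frac{du}{u-l_n}.$$
For $Y\subset\{1,\dots,n-1\}$ let $x(Y)=\sum_{j\in Y}x_j$ and
$y(Y)=\sum_{j\notin Y}y_j$. By Theorem \ref{main} and \eqref{ends}, $2k_J^2$ is
the maximum of $f(Y)=e^{-x(Y)}+e^{-y(Y)}$.

Let $Y_0$ be a maximizer, and put $P=e^{-x(Y_0)}$ and $Q=e^{-y(Y_0)}$. Since the
exponential is convex,
$$f(Y)\ge f(Y_0)-P\big(x(Y)-x(Y_0)\big)-Q\big(y(Y)-y(Y_0)\big).$$
Therefore any $Y$ that minimizes $Px(Y)+Qy(Y)$ also maximizes $f$. Now
$Px_j-Qy_j$ is the integral over $I_j$ of the increasing function
$$\frac P{l_1+1-u}-\frac Q{u-l_n},$$
and $I_{j+1}$ lies to the left of $I_j$. So there is a $t$ such that
$Px_j\ge Qy_j$ for $j<t$ and $Px_j\le Qy_j$ for $j\ge t$. The set
$Y=\{t,\dots,n-1\}$ then minimizes $Px(Y)+Qy(Y)$.
\end{proof}

\begin{cor}\label{adjoint}
If $\lambda=(s,0,\dots,0,-s)$ with $s\ge1$ and $J=\{+1,-n\}$, then
$$k_J^2=\frac{n+s-1}{n+2s-1}.$$
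\end{cor}

\begin{proof}
Call this number $\gamma$. If $n=2$, then $\alpha_1=\beta_1=1/(2s+1)$ and the
formula follows at once. If $n\ge3$, then $\alpha_1=\beta_{n-1}=1/(s+1)$ and
$\alpha_{n-1}=\beta_1=\gamma$. The candidates for $2k_J^2$ are $2\gamma$ and
$1+\gamma/(s+1)$. Their difference is $s(n-2)/\big((s+1)(n+2s-1)\big)$, which is
positive.
\end{proof}

For $s=2$ this bundle contains the Bochner tensor, and we find again the value
$(n+1)/(n+3)$ known for K\"ahler--Einstein metrics from \cite{BKN}.

\section{Harmonic forms}

\noindent In this section $X$ is K\"ahler, $\nabla$ is its Levi-Civita
connection and there is no auxiliary bundle. A {\em harmonic field} is a form
$\phi$ with $d\phi=0$ and $d^*\phi=0$. Let $k_{p,q}$ be the optimal Kato
constant for harmonic fields of type $(p,q)$, and let $k^0_{p,q}$ be the one for
primitive harmonic fields. By conjugation and the Hodge star we may assume that
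$$p\ge q,\qquad p+q\le n.$$

If $q=0<p$, the form is holomorphic and $k_{p,0}^2=\frac12$. For $q\ge1$,
Cibotaru and Zhu \cite{CZ} proved the bound
\begin{equation}\label{CZ}
k_{p,q}^2\le1-\frac1{2\big(\max\{p,n-p\}+1\big)}.
\end{equation}
We now find the exact value. Let
$$u(p,q)=\frac{n+p-q+2}{(p+1)(n-q+2)},\qquad
v(p,q)=\frac1{n-p+2}+\frac1{n-q+2}.$$

\begin{prop}\label{primitive}
If $p\ge q\ge1$ and $p+q\le n$, then
$$(k^0_{p,q})^2=1-\tfrac12\min\{u(p,q),v(p,q)\}.$$
The minimum equals $v(p,q)$ if $2p\le n$, and $u(p,q)$ if $2p>n$.
\end{prop}

\begin{proof}
The primitive forms of type $(p,q)$ make up the module $V_\lambda$ with
$$\lambda=(\underbrace{1,\dots,1}_p,0,\dots,0,\underbrace{-1,\dots,-1}_q).$$
For a form of pure type, being a harmonic field means being annihilated by
$\partial$, $\overline\partial$, $\partial^*$ and $\overline\partial{}^*$. The
symbols of $\partial$ and $\overline\partial{}^*$ are the exterior product and
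the contraction on $E\otimes V$. They vanish on $V_{\lambda+\varepsilon_1}$,
because a highest weight with an entry $2$ does not occur in the exterior
algebra.

The other summands of $E\otimes V$ are the primitive forms of type $(p,q-1)$
and, if $p+q<n$, those of type $(p+1,q)$. The contraction is a nonzero map onto
the first of these. The exterior product followed by the primitive projection
is a nonzero map onto the second. The same argument applies to
$\overline E\otimes V$. Thus the primitive harmonic fields are the $J$-sections
for $J=\{+1,-n\}$, and Theorem \ref{CR} applies.

If $p+q<n$, the steps are $p$ and $n-q$, and
$$\alpha_p=\frac p{p+1},\quad\alpha_{n-q}=\frac{n-q+1}{n-q+2},\quad
\beta_p=\frac{n-p+1}{n-p+2},\quad\beta_{n-q}=\frac q{q+1}.$$
The three candidates for $2k_J^2$ are
\begin{gather*}
\alpha_p\alpha_{n-q}+1=2-u(p,q),\qquad
\alpha_{n-q}+\beta_p=2-v(p,q),\\
1+\beta_p\beta_{n-q}=2-u(q,p).
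\end{gather*}
If $p+q=n$, the only step is $p$, with $\alpha_p=p/(p+2)$ and
$\beta_p=q/(q+2)$. The candidates are then $2-u(p,q)$ and $2-u(q,p)$.

Clearing denominators shows that $u(p,q)-v(p,q)$ has the sign of
$$(n-q+2)(n-2p)+p-q.$$
This is nonnegative if $2p\le n$ and negative if $2p>n$. Exchanging $p$ and $q$
and using $n-2q\ge p-q$, we also get $u(q,p)\ge v(p,q)$. When $p+q=n$ we have
$2p\ge n$, with equality only for $p=q$, so that $u(p,q)\le v(p,q)$. The formula
follows in all cases.
\end{proof}

\begin{thm}\label{forms}
If $p\ge q\ge1$ and $p+q\le n$, then
$$k_{p,q}^2=1-\frac12\min\bigg\{\frac{n+p-q+2}{(p+1)(n-q+2)},\
\frac1{n-p+q+1}+\frac1{n+1}\bigg\}.$$
This is strictly smaller than the right side of \eqref{CZ}.
\end{thm}

\begin{proof}
By the K\"ahler identities, the Lefschetz operator $L$ and its adjoint $\Lambda$
preserve the common kernel of $\partial$, $\overline\partial$, $\partial^*$ and
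$\overline\partial{}^*$. Write a harmonic field as $\phi=\sum_{s=0}^q\psi_s$,
with $\psi_s=L^s\phi_s$ and $\phi_s$ primitive. Each $\phi_s$ is obtained from
$\phi$ by a polynomial in $L$ and $\Lambda$, so it is a harmonic field. The
decomposition is orthogonal and parallel, and $L^s$ is a constant multiple of an
isometry on primitive forms of type $(p-s,q-s)$. Hence, with
$k=\max_sk^0_{p-s,q-s}$,
$$|\phi|\,\big|d|\phi|\big|\le\frac12\sum_s\big|d|\psi_s|^2\big|
\le k\sum_s|\psi_s|\,|\nabla\psi_s|\le k\,|\phi|\,|\nabla\phi|.$$
Applying $L^s$ to an extremal primitive field shows that $k_{p,q}=k$.

The component with $s=q$ is holomorphic and contributes at most $\frac12$ to
$k^2$. It can be ignored, since $u(p,q)\le1$. For $0\le s\le q-1$ we use
Proposition \ref{primitive}. The quantity
$$u(p-s,q-s)=\frac{n+p-q+2}{(p+1-s)(n-q+2+s)}$$
increases with $s$, because $p+1<n-q+2$, while $v(p-s,q-s)$ decreases. So the
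least of all these numbers is $\min\{u(p,q),v(p-q+1,1)\}$, as stated.

Finally, $u(p,q)>1/(p+1)$ and $v(p-q+1,1)\ge2/(n+1)>1/(\frac n2+1)$. Both
numbers therefore exceed $1/(\max\{p,n-p\}+1)$.
\end{proof}

For instance $k_{1,1}^2=n/(n+1)$. The bound \eqref{CZ} gives only
$(2n-1)/(2n)$.

\begin{cor}
Let $t>0$, and let $p,q$ be as in Theorem \ref{forms}. The function $|\phi|^t$
is subharmonic for every harmonic field $\phi$ of type $(p,q)$ on an open subset
of $\CC^n$ if and only if $t\ge2-k_{p,q}^{-2}$.
\end{cor}

\begin{proof}
The coefficients of $\phi$ are harmonic functions, so where $\phi\ne0$
$$\Delta|\phi|^t=t\,|\phi|^{t-2}
\Big(|\nabla\phi|^2+(t-2)\big|d|\phi|\big|^2\Big).$$
The condition is sufficient by Theorem \ref{forms}, the submean inequality being
trivial at the zeros of $\phi$. It is necessary because $k_{p,q}$ is attained on
$\CC^n$.
\end{proof}

\section{The other holonomy groups}\label{others}

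\noindent Let $K$ be one of $\Sp(n)$, $\Sp(n)\Sp(1)$, $\GG$ and $\Spin(7)$, and
let $M$ be the stabilizer of $\xi$. Proposition \ref{reduction} still holds.
But the restriction of $V$ to $M$ has multiplicities in general, and we do not
obtain a formula for all bundles. We treat the two bundles that arise most often
in applications.

Let $\theta$ be the highest root of $K$, taken in the factor $\Sp(n)$ when
$K=\Sp(n)\Sp(1)$, and let $V$ have highest weight $s\theta$. For $s=1$ this is
the bundle in which the curvature of an instanton lies. For $s=2$ it contains
the Riemann tensor, with the scalar part removed in the quaternionic K\"ahler
case \cite{Br}, \cite{S}. We let $J$ consist of the isotypic component of
largest highest weight. This is the Cauchy--Riemann system of $V$, which for
those curvature tensors expresses the Bianchi identity.

\begin{thm}
For these systems $k_J^2$ has the following values:
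$$\renewcommand\arraystretch{1.3}
\begin{array}{c|ccc}
K&\Sp(n),\ \Sp(n)\Sp(1)&\GG&\Spin(7)\\\hline
s=1&2/3&16/21&4/5\\
s=2&3/5&24/35&5/7
\end{array}$$
\end{thm}

\begin{proof}
In the quaternionic cases $T_\CC=F\otimes\CC^2$ with $F=\CC^{2n}$, and
$V=S^{2s}F$. We can write $\xi=(f_1\otimes h_1+f_2\otimes h_2)/\sqrt2$ with
orthonormal pairs $f_1,f_2$ and $h_1,h_2$. Complete the first pair to an
orthonormal basis of $F$. On a monomial of degree $d_i$ in $f_i$, the operator
$S$ of Proposition \ref{reduction} acts by
$$\frac12\cdot\frac{(d_1+1)+(d_2+1)}{2s+1}.$$
The maximum, reached when $d_1+d_2=2s$, is $(s+1)/(2s+1)$.

Now let $K$ be $\GG$ or $\Spin(7)$, so that $M$ is $\SU(3)$ or $\GG$. Let
$(X_a)$ be an orthonormal basis of the Lie algebra of $K$ that extends one of
the Lie algebra of $M$. Let $C_K$ and $C_M$ be the two Casimir operators,
normalized to be nonnegative, and let $C_T$ be the value of $C_K$ on $T$. In
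each of the four cases $T_\CC\otimes V$ has three irreducible summands. The
operator $\Omega=-\sum X_a\otimes\pi(X_a)$ acts on them by scalars
$w_1>w_2>w_3$, and $w_1$ corresponds to $J$.

Since $X_a\xi\perp\xi$, we have
$\langle\Omega(\xi\otimes v),\xi\otimes v\rangle=0$. The real representation of
$M$ on $\xi^\perp$ is irreducible. Hence the nonzero vectors $X_a\xi$ are
orthogonal, of squared length $\tau=C_T/(N-1)$, and
$$|\Omega(\xi\otimes v)|^2=\tau\,\langle(C_K-C_M)v,v\rangle.$$
The projection onto the first summand is a multiple of
$(\Omega-w_2)(\Omega-w_3)$. Therefore
$$S=\frac{\tau(C_K-C_M)+w_2w_3}{(w_1-w_2)(w_1-w_3)},$$
and its largest eigenvalue occurs where $C_M$ is smallest.

We give the long roots squared length $6$ for $K=\GG$ and $2$ for
$K=\Spin(7)$. Then $\tau=2$ and $\tau=\frac34$, respectively. We name modules by
their dimensions. The restrictions to $M$ are \cite{MP}
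\begin{align*}
\GG:&\quad14=8+3+\overline3,&77&=27+15+\overline{15}+6+\overline6+8,\\
\Spin(7):&\quad21=14+7,&168&=77+64+27,
\end{align*}
and in each of them $C_M$ is smallest on the last summand. The remaining data
follow from the formula $\langle\nu,\nu+2\rho\rangle$ for the Casimir eigenvalue
of a highest weight $\nu$:
$$\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c|c|c|c}
K&V&T_\CC\otimes V&(w_1,w_2,w_3)&C_K&\min C_M\\\hline
\GG&14&64+27+7&(3,-4,-12)&24&8\\
\GG&77&286+189+64&(6,-4,-15)&60&18\\
\Spin(7)&21&112+48+8&(1,-\frac32,-5)&10&4\\
\Spin(7)&168&720+512+112&(2,-\frac32,-6)&24&\frac{28}3
\end{array}$$
Substitution gives $80/105$, $144/210$, $12/15$ and $20/28$.
\end{proof}

For these four groups the determination of $\kappa(J,c)$ for an arbitrary
highest weight remains open.

\end{document}
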